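# The worst-case halting time of the classical Jacobi algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the classical Jacobi eigenvalue algorithm reduces the off-diagonal norm of every real symmetric $n\times n$ matrix by a factor $\epsilon$ in $O\big(n^3\log(1+n^{-1}\log\epsilon^{-1})\big)$ rotations. For all $n$ and $\epsilon$ this bound is attained up to a factor $O(\log n)$. It is attained up to a constant when $\epsilon$ is polynomially small in $n$, and also when $\epsilon\le\exp(-n\log^2n)$. In particular, the worst-case count at high accuracy is of order $n^3\log\log\epsilon^{-1}$.

## 1 Introduction

In [Jacobi, 1846] it was proposed to diagonalize a real symmetric $n\times n$ matrix $A=(a_{ij})$ by plane rotations. One step selects a *position* $\{i,j\}$ with $i\ne j$, whose entry $a_{ij}\neq0$ is called the *pivot*, and an angle $\theta\in[-\pi/4,\pi/4]$ with
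$$\tan2\theta=\frac{2a_{ij}}{a_{ii}-a_{jj}}.\tag{1.1}$$
Conjugation by the rotation through $\theta$ in the $(i,j)$ plane gives $a'_{ij}=0$ and, for $k\neq i,j$,
$$\begin{aligned}a'_{ik}&=a_{ik}\cos\theta+a_{jk}\sin\theta,& a'_{ii}&=a_{ii}+a_{ij}\tan\theta,\\ a'_{jk}&=a_{jk}\cos\theta-a_{ik}\sin\theta,& a'_{jj}&=a_{jj}-a_{ij}\tan\theta.\end{aligned}\tag{1.2}$$
The *classical* algorithm always takes a pivot of largest modulus, and it stops if the matrix becomes diagonal. We work in exact arithmetic, and ties may be broken in any way.

Write $A(t)=(a_{ij}(t))$ for the matrix after $t$ rotations. For $0<\epsilon\le1/2$ set
$$S_t=\Big(\sum_{i\ne j}a_{ij}(t)^2\Big)^{1/2},\qquad T_\epsilon(A)=\min\{t:S_t\le\epsilon S_0\},\qquad L=\log\epsilon^{-1}.$$
We call $T_\epsilon(A)$ the *halting time*. A *sweep* consists of $n(n-1)/2$ rotations. Two facts have long been known:

- (linear convergence) $T_\epsilon(A)\le\lceil n^2L\rceil$ for every $A$.
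- (quadratic convergence) Once $S_t$ is small compared with the least distance $\gamma$ between distinct eigenvalues, each sweep squares $S_t/\gamma$, up to a factor depending on $n$. See [Henrici, 1958], [Schönhage, 1964] and [van Kempen, 1966].

The second fact is the source of the familiar count of $O(n^2\log\log\epsilon^{-1})$ rotations; see [Trefethen and Bau, 1997, Lecture 30]. It concerns a fixed matrix as $\epsilon\to0$. Since $\gamma$ can be arbitrarily small, it does not improve the first bound uniformly in $A$. The lack of a rigorous theory for the number of sweeps needed to achieve a given reduction is pointed out in [Golub and Van Loan, 2013, §8.5]. That text refers to a heuristic of [Brent and Luk, 1985], according to which the number is of order $\log n$.

Recent complexity analyses either use the linear bound, as in [Del Pia, 2026], or count the work per sweep, as in [Demmel et al., 2025]. The halting time for random matrices was studied numerically in [Deift et al., 2014]. In [Shao and Nakatsukasa, 2026] a different pivot rule is proposed for matrices with small gaps. For a cyclic rule with $n=4$, matrices that make almost no progress in one sweep are given in [Begović and Hari, 2017]. To our knowledge it has remained open whether the linear bound for the classical algorithm is sharp as $n$ grows, and what replaces it at high accuracy. We answer both questions here.

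### 1.1 Main result

Let $\mathcal T(n,\epsilon)$ be the maximum of $T_\epsilon(A)$ for the classical algorithm over all real symmetric $n\times n$ matrices. The letters $c$ and $C$ denote positive absolute constants, and we assume throughout that $n\ge12$.

**Theorem 1.1 (Worst-case halting time).** *For all $0<\epsilon\le1/2$,*
$$c\,n^3\log\Big(1+\frac{L}{n\log n}\Big)\le\mathcal T(n,\epsilon)\le C\,n^3\log\Big(1+\frac Ln\Big).\tag{1.3}$$
*Furthermore,*
$$\mathcal T(n,\epsilon)\ge c\,n^2\min\{L,\log n\}.\tag{1.4}$$

The following consequence is immediate.

**Corollary 1.1.** *Fix $b>0$. With constants depending only on $b$,*
$$\mathcal T(n,\epsilon)\asymp\begin{cases}n^2\log\epsilon^{-1},& L\le b\log n,\\ n^3\log(L/n),& L\ge n(\log n)^{1+b}.\end{cases}$$
*In particular, $\mathcal T(n,\epsilon)\asymp n^3\log\log\epsilon^{-1}$ for $L\ge n^{1+b}$.*

Thus the linear bound is sharp at every polynomial accuracy. A doubly logarithmic bound does hold with no assumption on the spectrum, but it is larger than the familiar one by a factor of order $n$.

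The lower bound in (1.3) is not special to the classical rule. The proof of linear convergence only requires pivots of at least average size, and so does our construction.

**Definition 1.1.** Let $p_t$ be the modulus of the pivot chosen in $A(t)$. A run of rotations is *admissible* if $p_t\ge S_t/n$ for every $t$.

Every run of the classical algorithm is admissible.

**Theorem 1.2 (All admissible rules).** *There is an absolute constant $C_0$ with the following property. For each $\epsilon\le n^{-C_0}$ there is a real symmetric $n\times n$ matrix $A$ on which every admissible run needs at least*
$$c\,n^3\log\Big(1+\frac{L}{n\log n}\Big)$$
*rotations to reach $S_t\le\epsilon\|A\|_F$.*

**Example 1.1.** For large $\Lambda$ consider
$$A=\begin{bmatrix}7/12&1&0.9\\1&0&0\\0.9&0&\Lambda\end{bmatrix}.$$
The first rotation turns the pair $(0.9,0)$ in the last column into $(0.72,-0.54)$. A rotation between two nearby diagonal entries therefore refills a zero that couples them to a distant one, however large $\Lambda$ is. With order $n$ distant indices, order $n$ such rotations refill order $n^2$ entries. Our lower bounds arrange for this to happen repeatedly. The upper bound shows that extensive refilling requires many diagonal entries to move, and that the spectrum permits such motion on only $O(n)$ scales.

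**Remark 1.1.** The two sides of (1.3) differ by a factor $O(\log n)$. We do not determine the exact order of $\mathcal T(n,\epsilon)$ between the two ranges in Corollary 1.1.

**Remark 1.2.** For $\epsilon\le n^{-C_0}$, with $C_0$ large enough, the proofs give Theorem 1.1 also for the stopping criterion $S_t\le\epsilon\|A\|_F$. Adding a multiple of the identity does not affect a run, so the slow matrices may be taken positive definite with condition number at most 2.

The upper bound is proved in Section 2 and the lower bounds in Section 3.

### 1.2 Technical lemmas

Let $\theta_t$ be the angle used at time $t$, and put
$$h_t=p_t|\tan\theta_t|,\qquad r_i(t)=\Big(\sum_{j\ne i}a_{ij}(t)^2\Big)^{1/2}.$$

**Lemma 1.1.** *In an admissible run the following hold.*

1. *$S_{t+1}^2=S_t^2-2p_t^2$, $\ S_{t+s}\le e^{-s/n^2}S_t$, and $\sum_{s\ge t}p_s\le2n^2S_t$.*
2. *A rotation at $\{i,j\}$ has $|\tan\theta_t|\le p_t/|a_{ii}-a_{jj}|$. It moves $a_{ii}$ and $a_{jj}$ apart, each by $h_t\le p_t$, and leaves them at distance at least $2p_t$.*
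3. *For each $i$ we have $r_i(t)\le nr_i(0)$. The moduli of all pivots in row $i$ sum to at most $2n^3r_i(0)$, and hence $|a_{ii}(t)-a_{ii}(0)|\le2n^3r_i(0)$.*

*Proof.* The first two parts follow from (1.1), (1.2) and $p_t\ge S_t/n$. A rotation that does not involve $i$ preserves $r_i$. At the first time $t$ that $i$ is involved we therefore have $S_t\le np_t\le nr_i(0)$. Part 3 now follows from parts 1 and 2. ∎

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $A$, and let $(u_{ik})$ be an orthogonal matrix of eigenvectors of $A(t)$. The diagonal entries of $A(t)$ and $A(t)^2$ give
$$a_{ii}(t)=\sum_ku_{ik}^2\lambda_k,\qquad r_i(t)^2=\sum_ku_{ik}^2\big(\lambda_k-a_{ii}(t)\big)^2.\tag{1.5}$$
This expression of a row norm as a variance is used for the halting time of the Toda flow in [Deift and Trogdon, 2018].

**Definition 1.2.** A *clustering* divides the list $\lambda_1,\dots,\lambda_n$ into blocks of consecutive terms and selects one eigenvalue in each block as its *center*. Its *spread* is $\sigma=\sum_k|\lambda_k-\bar\lambda_k|$, where $\bar\lambda_k$ is the center of the block containing $\lambda_k$. Its *separation* $\Gamma$ is the least distance between two blocks, with $\Gamma=\infty$ if there is only one block.

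**Lemma 1.2.** *Suppose $A$ is not a multiple of the identity. There is a nonempty set $\Omega\subset\mathbb R$, a union of fewer than $n$ compact intervals of total length at most $4n$, with the following property. If $d=\operatorname{dist}(x,\Omega)>0$, then some clustering has $\sigma\le2^{x-d}$ and $\Gamma\ge2^{x+d}$.*

*Proof.* Let $\gamma_1\le\dots\le\gamma_{n-1}$ be the gaps $\lambda_{k+1}-\lambda_k$ in increasing order. Start from singletons. At step $k$, merge the two blocks on either side of the gap $\gamma_k$, keeping the center of the larger block. Let $m_k$ be the size of the smaller block. Define
$$\sigma_0=0,\qquad b_k=\max\{\gamma_k,\sigma_{k-1}\},\qquad\sigma_k=3m_kb_k.$$
By induction, the spread after step $k$ is at most $\sigma_k$. Indeed, the two centers are at distance at most $\gamma_k+\sigma_{k-1}$, so the new spread is at most $\sigma_{k-1}+m_k(\gamma_k+\sigma_{k-1})\le\sigma_k$.

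Let $\Omega$ be the union of the intervals $[\log_2b_k,\log_2\sigma_k]$ with $\gamma_k>0$. Among all blocks that ever occur, the minimal ones of size at least $m$ are disjoint. Each step with $m_k\ge m$ lowers the number of blocks of size at least $m$ by one. So there are at most $n/m$ such steps, and
$$\sum_k\log m_k\le\sum_{m\ge2}\frac nm\log\frac m{m-1}\le n.$$
The total length of the intervals is therefore at most $\sum_k\log_2(3m_k)\le4n$.

Given $x\notin\Omega$, let $k$ be the least index with $\sigma_k>2^x$, or $k=n$ if there is none. Use the clustering after step $k-1$. Either $\sigma_{k-1}=0$ or $\log_2\sigma_{k-1}\in\Omega$, so its spread is at most $2^{x-d}$. If $k=n$, its separation is infinite. Otherwise $x\notin\Omega$ forces $b_k\ge2^{x+d}>\sigma_{k-1}$, and the separation is $\gamma_k=b_k$. ∎

## 2 Estimates for the Jacobi algorithm

In this section the pivots are chosen by the classical rule, so $p_t$ is the largest modulus of an off-diagonal entry of $A(t)$.

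### 2.1 The motion of the diagonal

We first work at a scale far from the set $\Omega$.

**Condition 2.1.** A time $t_0$, a number $a>0$ and an integer $J\ge2$ are given such that

1. $p_{t_0}\le a$, and
2. some clustering has $\sigma\le4^{-J}na$ and $\Gamma\ge4^Jna$.

Given this condition, put
$$B=4^{-J}na,\qquad a_l=2^{-l}a,\qquad\mu=a_J/2,$$
and let $t_l$ be the first time $t\ge t_0$ with $p_t\le a_l$. Note that
$$S_{t_0}\le na\le\Gamma/10,\qquad\sigma\le B\le\Gamma/10,\qquad S_{t_0}^2/\Gamma\le B.$$
The next lemma is an $\ell^1$ form of the second-order estimates for almost diagonal matrices in [Wilkinson, 1968].

**Lemma 2.1.** *Given Condition 2.1, each index $i$ can be assigned a center $c_i$ so that, for all $t\ge t_0$,*
$$\sum_i|a_{ii}(t)-c_i|\le3B,\qquad\text{and}\qquad|a_{ii}(t)-a_{jj}(t)|\ge\Gamma/2\quad\text{if }c_i\ne c_j.$$

*Proof.* By (1.5), $a_{ii}(t)$ is within $S_t\le\Gamma/10$ of some block. It moves by at most $\Gamma/10$ in one step, so this block does not depend on $t$. Let $c_i$ be its center. The second assertion follows, and also $|a_{ii}-c_i|\le\Gamma/5$.

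If $\lambda_k$ lies in another block, then $|\lambda_k-a_{ii}|\ge9\Gamma/10$, so $|\lambda_k-c_i|\le2(\lambda_k-a_{ii})^2/\Gamma$. Hence (1.5) gives
$$|a_{ii}-c_i|\le\sum_ku_{ik}^2|\lambda_k-c_i|\le\sum_ku_{ik}^2|\lambda_k-\bar\lambda_k|+\frac{2r_i^2}{\Gamma}.$$
The sum over $i$ is at most $\sigma+2S_t^2/\Gamma\le3B$. ∎

Let $v_i$ be the total distance travelled by $a_{ii}$ between the times $t_0$ and $t_J$.

**Lemma 2.2.** *Given Condition 2.1, the set $E=\{i:v_i>\mu\}$ has at most $70\cdot2^{-J}n$ elements.*

*Proof.* Write $d_i=a_{ii}(t)-c_i$, and define
$$f(x)=\frac1{6\mu}\int_{-3\mu}^{3\mu}\big(|x-y|-|y|\big)\,dy,\qquad\Phi=\sum_if(d_i).$$
The function $f$ is convex and 1-Lipschitz, and $0\le f(x)\le|x|$. Thus $0\le\Phi\le3B$. We consider the rotations with $t_0\le t<t_J$, all of which have $p_t>2\mu$.

For the rotations with $c_i\ne c_j$, Lemmas 1.1 and 2.1 give
$$\sum h_t\le\sum\frac{2p_t^2}{\Gamma}\le\frac{S_{t_0}^2}{\Gamma}\le B.$$
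Together they lower $\Phi$ by at most $2B$.

A rotation with $c_i=c_j$ replaces a pair $d_i\le d_j$ by $d_i-h_t$ and $d_j+h_t$. It does not lower $|d_i-y|+|d_j-y|$ for any $y$. Suppose that $|d_i|\le2\mu$. By Lemma 1.1, $d_j+h_t-d_i\ge p_t>2\mu$. So for $y\in[d_i,d_i+\mu]$ the quantity $|d_i-y|+|d_j-y|$ increases by
$$2\min\{h_t,\ d_j+h_t-y\}\ge2\min\{h_t,\mu\}.$$
It follows that $\Phi$ increases by at least $\frac13\min\{h_t,\mu\}$. By symmetry the same holds if $|d_j|\le2\mu$.

Consequently the sum of $\min\{h_t,\mu\}$, over all rotations of either kind that involve an index with $|d_i|\le2\mu$, is at most $3(3B+2B)+B=16B$.

At time $t_0$, at most $3B/\mu$ indices have $|d_i|>\mu$. Any other $i\in E$ has $|d_i|\le2\mu$ until the distance it has travelled exceeds $\mu$. Its rotations therefore contribute at least $\mu$ to the sum above. Each rotation involves two indices, so $|E|\le35B/\mu=70\cdot2^{-J}n$. ∎

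### 2.2 The halting time

For any $t_0$ and $a$ with $p_{t_0}\le a$, each rotation between $t_l$ and $t_{l+1}$ lowers $S_t^2$ by more than $a_l^2/2$. So, whether or not Condition 2.1 holds,
$$t_{l+1}-t_l\le2S_{t_l}^2/a_l^2\le2n^2.\tag{2.1}$$
Under Condition 2.1, all $J$ halvings together cost only a constant multiple of this.

**Lemma 2.3.** *Given Condition 2.1, $t_J-t_0\le170n^2$.*

*Proof.* Take distinct $i,j\notin E$. A rotation at $\{i,k\}$ with $k\ne j$ changes $a_{ij}$ by at most $(1-\cos\theta_t+|\sin\theta_t|)p_t\le2h_t$. Apart from the steps at which it is annihilated, $a_{ij}$ thus has total variation at most $2(v_i+v_j)\le4\mu$ on $[t_0,t_J]$. It is always within $4\mu$ of either $0$ or $\alpha_{ij}=a_{ij}(t_0)$.

For $l<J$ we have $4\mu\le a_l$, and all off-diagonal entries of $A(t_l)$ have modulus at most $a_l$. It follows that
$$a_{ij}(t_l)^2\le2\alpha_{ij}^2\mathbf 1_{\{|\alpha_{ij}|\le2a_l\}}+32\mu^2.$$
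Bounding the entries with an index in $E$ by $a_l$, we obtain
$$\frac{S_{t_l}^2}{a_l^2}\le2n|E|+\sum_{i\ne j}\Big(\frac{2\alpha_{ij}^2}{a_l^2}\mathbf 1_{\{|\alpha_{ij}|\le2a_l\}}+\frac{32\mu^2}{a_l^2}\Big).$$
Sum over $0\le l<J$. The two terms in parentheses give geometric series, bounded by $32/3$ and $8/3$. By Lemma 2.2, $2nJ|E|\le70n^2$. Now apply (2.1). ∎

*Proof of the upper bound in Theorem 1.1.* For $L\le n$ the bound follows from $T_\epsilon\le\lceil n^2L\rceil$. Let $L>n$ and $S_0>0$. With $\Omega$ as in Lemma 1.2, define
$$x_0=\log_2(np_0),\qquad x_{r+1}=x_r-\max\big\{1,\lfloor\operatorname{dist}(x_r,\Omega)/2\rfloor\big\}.$$
If $np_t\le2^{x_r}$ at some time, then $np_{t'}\le2^{x_{r+1}}$ at a time $t'\le t+170n^2$. This follows from (2.1) when $x_r-x_{r+1}=1$, and from Lemmas 1.2 and 2.3 otherwise. Since $S_t\le np_t$ and $S_0\ge p_0$, it suffices to reach $x_r\le x_0-L'$, where $L'=\log_2(n/\epsilon)$.

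We count the points $x_r$ in $(x_0-L',x_0]$ according to their distance from $\Omega$.

- At most $13n$ of them have distance less than 4.
- For $l\ge2$, the numbers at distance in $[2^l,2^{l+1})$ are covered by $2n$ intervals of length $2^l$. Steps from these numbers have length at least $2^{l-1}$, so they include at most $6n$ of the points.
- For $l\geq 2$, at most $1+2^{1-l}L'$ points have distance at least $2^l$.

Use the last estimate for the least $l$ with $2^l\ge4+L'/n$, and the second estimate for all smaller $l$. The total is at most $Cn\log(4+L'/n)$, which is $O(n\log(1+L/n))$ because $L>n$. ∎

## 3 Matrices with a long halting time

### 3.1 Polynomial accuracy

We iterate Example 1.1 by means of a tensor product.

*Proof of (1.4).* Let $K\ge1$ satisfy $2^K\le n/2$. Split the indices into
$$I=\{0,1\}^K\times\{1,\dots,\lfloor n/2^{K+1}\rfloor\}$$
and a set $H$. Then $|I|\ge n/4$ and $|H|\ge n/2$. Put $q=3/5$, and let $M_k$ act on the $k$th bit as
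$$M=\begin{bmatrix}7/12&1\\1&0\end{bmatrix}$$
and as the identity on the other factors. The rotation that diagonalizes $M$ has $\cos\theta=4/5$ and $\sin\theta=3/5$. Define
$$A_{II}=\sum_{k=1}^Kq^kM_k,\qquad A_{HH}=\operatorname{diag}(\Lambda,2\Lambda,\dots,|H|\Lambda).$$
In $A_{IH}$, let the rows whose bits have even sum be constant and equal to $0.9q$, and let the other rows vanish.

First consider an idealized run, in which a rotation in $I\times H$ annihilates its pivot and changes nothing else. We claim that it begins with $K$ rounds, and that at the start of round $k$:

- $A_{II}$ is the sum above with $M_1,\dots,M_{k-1}$ diagonalized;
- $A_{IH}$ has entries $\pm0.9q^k$ in the rows of one parity, and zeros elsewhere.

Indeed, in this state the largest off-diagonal entries equal $q^k$. They belong to the disjoint pairs of indices that differ only in bit $k$. The $2\times2$ block of each pair is $q^kM$ plus a multiple of the identity. The block between two pairs is zero or $q^j\,\mathrm{Id}$ with $j>k$.

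While these pairs are being rotated, in any order, all other off-diagonal entries stay at most $0.9q^k$ in modulus. All pairs are rotated through the same angle, so at the end the blocks $q^j\,\mathrm{Id}$ are restored. This is the first half of the round.

Each pair contains one index of each parity. So $A_{IH}$ now has entries $\pm0.72q^k$ in the rows of one parity and $\pm0.9q^{k+1}$ in the others, while the off-diagonal entries of $A_{II}$ are at most $0.6q^k$. The second half of the round annihilates the entries $\pm0.72q^k$, which takes $|I||H|/2\ge n^2/16$ rotations. This proves the claim.

At each step of round $k$, the largest off-diagonal moduli exceed all the others by at least $q^k/10$. The true run therefore follows an idealized run as long as their entries differ by less than $q^K/20$. Let $e_k$ be the largest difference at the start of round $k$, so that $e_1=0$.

In the first half of the round, the block of a pair is unchanged until that pair is rotated, so each angle is in error by at most $Ce_k/q^k$. Each block is multiplied by at most two rotations. The idealized blocks concerned have entries $O(q^k)$, apart from multiples of the identity on the diagonal, which are unaffected. So the differences stay below $Ce_k$.

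In the second half all angles are $O(1/\Lambda)$, and the differences grow by $O(n^2/\Lambda)$. Thus they are at most $C(e_k+n^2/\Lambda)$ throughout round $k$. With $\Lambda=n^2C_1^K$ and $C_1$ a large constant, they stay below $q^K/20$ through round $K$.

Now $S_0\le n$, while $S_t\ge nq^k/4$ at the start of round $k$. Hence $T_\epsilon\ge(K-1)n^2/16$ if $q^K>4\epsilon$. If $q^2>4\epsilon$, the largest permitted $K$ gives (1.4). Otherwise $L$ is bounded and we take $K=1$. The pivots of the first round are at most 1 and $S_0\ge nq/4$, so at least $cn^2$ rotations are needed to halve $S_t$. ∎

This matrix has $\|A\|_F\le n^C$, as required for Remark 1.2.

### 3.2 A graded matrix

The tensor product provides only $\log_2n$ scales. To obtain order $n$ scales, we spend four new indices on each one. These four indices, together with two large groups that are reused at every scale, will be forced to follow a periodic schedule of pivots.

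Consider the complete graph on the six nodes $\mathbb Z_5\cup\{\infty\}$, where $\mathbb Z_5=\{0,\dots,4\}$. Let $\rho\in(1.24,1.241)$ solve $(\rho^3-1)(\rho^4-1)=\rho$, and put $\tau=\rho^3-1$ and $R=\rho^5$. For each $j\in\mathbb Z$, with nodes read modulo 5, assign
$$\rho^j\ \text{ to }\{j,\infty\},\qquad\tau\rho^j\ \text{ to }\{j-2,j\},\qquad\tau^2\rho^j\ \text{ to }\{j,j+1\}.$$
We call these numbers *levels*. The levels of each edge form a geometric progression with ratio $R$. The following lemma is verified in Appendix A.

**Lemma 3.1.** *We have $2.9<R<2.95$. The levels are distinct, and consecutive levels have ratio at least $1.01$.*

*Let $\ell$ be a level of $\{u,v\}$. For $z\in\mathbb Z_5\setminus\{u,v\}$, let $\ell_1<\ell_2$ be the two levels in $(\ell/R,\ell)$ that belong to the edges $\{u,z\}$ and $\{v,z\}$. For exactly one $z$ we have $\ell_1+\ell_2=\ell$, and in that case the edge of $\ell_1$ does not contain $\infty$. For every other $z$ we have $\ell_1+\ell_2>3\ell/R$.*

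We call the two levels with $\ell_1+\ell_2=\ell$ the *first* and *second parents* of $\ell$. Since $\ell_1>\ell/3$,
$$\ell_1<\ell/2,\qquad\ell_2<2\ell_1.\tag{3.1}$$
For an edge $e$, let $\ell(e)$ be its least level greater than 1. Call $e$ *seeded* if the first parent of $\ell(e)$ is less than 1. The level 1 belongs to $\{0,\infty\}$ and is never a first parent. The edge $\{0,\infty\}$ is not seeded, whereas the edge of the least level greater than 1 is.

The parameters of the construction are as follows.

1. $K$ and $G$ are integers with $1\le K\le n/12$ and $G\ge2$.
2. $W=R^G$ and $\delta=10^{-3}$.
3. $\eta=n^{-C_*}$ and $\omega=\eta^{3W/2}$.
4. $X\lesssim Y$ means $X\le n^CY$, with $C$ an absolute constant independent of $C_*$.
5. The absolute constant $C_*$ is chosen last, large compared with all these exponents.

Partition the indices into sets $I,D_0,D_1,\dots,D_K$ with $|I|=\lfloor n/3\rfloor$ and $|D_k|=4$ for $k\ge1$. Then $|I||D_0|\ge n^2/12$. For $k\ge0$, give $D_k$ the diagonal entries $\omega^k,2\omega^k,\dots,|D_k|\omega^k$.

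In *stage* $k\ge1$, node $0$ stands for $I$ and node $\infty$ stands for $D_0$. Node $u\in\{1,2,3,4\}$ stands for the index of $D_k$ with diagonal entry $u\omega^k$. An edge then stands for all positions with one index in each of its two nodes.

For every stage $k$ and every seeded edge $e$, put $\omega^k\eta^{\ell(e)}$ in all positions of $e$. Let the remaining off-diagonal entries outside $I\times I$ be zero. Finally, listing $I$ last, complete the matrix to
$$A=\begin{bmatrix}P&X\\X^T&X^TP^{-1}X\end{bmatrix}.$$
The next proof shows in particular that $P$ is invertible. Thus $A$ has rank $n-|I|$.

Fix any admissible run on $A$. The *type* of a rotation is the least $k$ such that its position meets $D_k$.

**Lemma 3.2.** *At all times the following hold.*

1. *For $x\in D_k$ we have $r_x(t)\lesssim\eta\omega^k$ and $|a_{xx}(t)-a_{xx}(0)|\lesssim\eta\omega^k$.*
2. *For $i,i'\in I$, possibly equal,*
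$$|a_{ii'}(t)|\lesssim\max_{k\ge0}\ \max_{x\in D_k,\,j\in I}\omega^{-k}a_{xj}(t)^2\lesssim\eta S_t.\tag{3.2}$$
3. *No pivot lies in $I\times I$. A rotation of type $k$ has $|\theta_t|\le2\omega^{-k}p_t$.*
4. *The sum of $|\theta_t|$ over all rotations is $\lesssim\eta$. Over those of type 0 it is $\lesssim\eta\omega$.*

*Proof.* Initially $r_x\le n\eta\omega^{\max\{k,1\}}$ for $x\in D_k$, so part 1 follows from Lemma 1.1.

Let $\Delta$ be the diagonal part of $P$, and let $P(t)$ and $X(t)$ be the corresponding blocks of $A(t)$. Since $|a_{xy}|\le\min\{r_x,r_y\}$ for $x\neq y$, part 1 gives
$$\|\Delta^{-1/2}P(t)\Delta^{-1/2}-\mathrm{Id}\|\lesssim\eta.$$
At $t=0$ this bound uses only the definition of $P$. The rank is conserved, so $A_{II}(t)=X(t)^TP(t)^{-1}X(t)$. This proves (3.2).

By (3.2), the entries in $I\times I$ are smaller than $S_t/n$ whenever $S_t>0$, so none is a pivot. At a rotation of type $k$ we have $S_t\le np_t\lesssim\eta\omega^k$. The diagonal entries in $I$ are then $\lesssim\eta\omega^k$ in modulus. With part 1, this shows that the two diagonal entries concerned differ by at least $\omega^k/2$, which proves part 3. Part 4 follows from part 3 and the bound in Lemma 1.1 on the sum of the pivots in a row. ∎

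For the rest of the paper, $t_k$ denotes the first time that the pivot position meets $D_k\cup\dots\cup D_K$, and $t_{K+1}=\infty$. For $1\le k\le K$ this time is finite, because $S_t\to0$ and some $x\in D_k$ has $r_x(0)>0$. We have $t_1=0$ and $S_{t_k}\lesssim\eta\omega^k$.

**Lemma 3.3.** *If $k\ge1$, $x\in D_k$ and $y\in I\cup D_0\cup D_k$, then*
$$|a_{xy}(t_k)-a_{xy}(0)|\lesssim\eta^3\omega^k.$$

*Proof.* No rotation before $t_k$ involves $D_k$. So the entries within $D_k$ are unchanged, and $r_x\lesssim\eta\omega^k$. For $y'\in D_1\cup\dots\cup D_{k-1}$ the entry $a_{xy'}$ starts at zero, and by Lemma 3.2(4) it stays $\lesssim\eta^2\omega^k$ in modulus.

For $y\in I\cup D_0$, a rotation at $\{y,y'\}$ changes $a_{xy}$ by at most $\theta^2|a_{xy}|+|\theta||a_{xy'}|$. Either this rotation has type 0, or $y'\in D_1\cup\dots\cup D_{k-1}$. Sum over the rotations, using Lemma 3.2(4) and $\omega\le\eta$. ∎

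### 3.3 The course of one stage

**Lemma 3.4.** *Let $1\le k\le K$, and suppose that*
$$|a_{xy}(t_k)|\le\eta^3\omega^k\qquad(x\in I,\ y\in D_0).\tag{3.3}$$
*Starting at $t_k$, the run passes through one phase for each level $w\in(1,W]$, in increasing order. In phase $w$, every position of the edge of $w$ is the pivot position exactly once, with*
$$\omega^k\eta^{(1+\delta)w}\le p_t\le\omega^k\eta^{(1-\delta)w}.$$
*Phase $W$ is complete by time $t_{k+1}$.*

*Proof.* Divide the matrix by $\omega^k$, so that $S_t\lesssim1$ for $t\ge t_k$. Put $Q=100n$ and $\nu=\eta^{5W/4}$. Note that $\omega\le\eta\nu$.

If a position of the edge $e$ has been the pivot position $j$ times in $[t_k,t)$, we say that at time $t$ it is *due* at level $R^j\ell(e)$. Let $w(t)$ be the least level at which a position is due. We prove the following by induction on $t\geq t_k$, for as long as $w(t)\le W$.

- **(a)** An entry due at $\ell$ has modulus at most $Q^{-1}\eta^{(1-\delta)\ell}+\nu$.
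- **(b)** An entry due at $\ell\le\min\{2w(t),W\}$ has modulus at least $Q\eta^{(1+\delta)\ell}$, and its sign depends only on $\ell$.
- **(c)** The pivot position at time $t$ avoids $D_{k+1}\cup\dots\cup D_K$. Either it is due at $w(t)$, or it belongs to no edge and has type less than $k$.

These statements imply the lemma, since (b) and $S_t\to0$ force each phase to end.

*Statements (a) and (b) at time $t$ imply (c) at time $t$.* Put $w=w(t)$. By (b) and admissibility, $p_t\ge\eta^{(1+\delta)w}$. By (a) and Lemma 3.1, an entry due at a later level has modulus at most $\eta^{1.008w}+\nu$. The entries in the rows of $D_{k+1}\cup\dots\cup D_K$ are $\lesssim\omega$. Both bounds are smaller than $p_t$. Together with Lemma 3.2(3), this gives (c).

*Statements (a)–(c) before time $t$ imply (a) and (b) at time $t$.* Fix a position $\{x,y\}$ due at $\ell$, with $x$ in node $u$ and $y$ in node $v$. Let $t'$ be the time just after its last annihilation in this stage, or $t'=t_k$ if there has been none. Iterating (1.2) gives
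$$a_{xy}(t)=\kappa\,a_{xy}(t')+\sum_s\kappa_s\sin\theta_s\;a_{x'y}(s)+(\text{the same sum with }x,y\text{ interchanged}).\tag{3.4}$$
The sum is over the rotations at positions $\{x,x'\}$ during $[t',t)$, with the sign of $\theta_s$ given by (1.1) for $(i,j)=(x,x')$. The factors $\kappa$ and $\kappa_s$ are products of cosines, and they lie in $[1/2,1]$ by Lemma 3.2(4). The two sums are treated alike, so we discuss the first.

By Lemmas 1.1 and 3.2(3), the angles of all rotations of type less than $k$ after $t_k$ sum to $\lesssim\omega$. These rotations contribute $\lesssim\omega$ to (3.4).

By (c), every other term comes from an edge $\{u,z\}\subset\mathbb Z_5$, with $x'$ in node $z$, during a phase $w\in[\ell/R,\ell]$. There are at most $2n$ such terms, and each has $|\theta_s|\lesssim\eta^{(1-\delta)w}$. There are two cases.

*Case $z=v$.* Then $x'$ and $y$ are distinct indices in the same node of $\mathbb Z_5$, so both lie in $I$. In (3.2), the indices of $D_k$ contribute $\lesssim\eta^{2(1-\delta)w}$, by (a). Those of earlier sets contribute $\lesssim\omega$ because $S_s\lesssim1$. Those of later sets contribute $\lesssim\omega$ by Lemma 3.2(1). The term is therefore $\lesssim\eta^{3(1-\delta)\ell/R}+\omega$.

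*Case $z\ne v$.* At time $s$ the position $\{x',y\}$ is due at the least level $w'>w$ of $\{z,v\}$. By (a), the term is $\lesssim\eta^{(1-\delta)(w+w')}+\eta\nu$. If $z$ is not the node that gives the parents of $\ell$, then $w+w'>3\ell/R$ by Lemma 3.1. The same holds if $w$ is the second parent, for then $w'=R\ell_1>\ell$. The only remaining possibility is $(w,w')=(\ell_1,\ell_2)$.

Next, $a_{xy}(t')=0$ unless $t'=t_k$. In that case $\ell\le R$, and by Lemma 3.3 and (3.3), $a_{xy}(t')$ differs from its initial value by $\lesssim\eta^3$. Since $3(1-\delta)/R>1.01$, we conclude that
$$|a_{xy}(t)-Y|\lesssim\eta^{1.01\ell}+\eta\nu,\tag{3.5}$$
where the main term $Y$ is as follows.

- If $\ell_1<1$, then the edge is seeded, $t'=t_k$, and $Y=\kappa\eta^\ell$.
- If $\ell_1>1$, then $Y$ is the sum of the terms of (3.4) produced so far by the edge of $\ell_1$ in phase $\ell_1$. There are at most $n$ of these.

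If $\ell_1<1$, then (a) and (b), with positive sign, follow at once from (3.5). Suppose that $\ell_1>1$. By the induction hypothesis,
$$|Y|\le2n\big(Q^{-1}\eta^{(1-\delta)\ell_1}+\nu\big)\big(Q^{-1}\eta^{(1-\delta)\ell_2}+\nu\big)\le\tfrac12\big(Q^{-1}\eta^{(1-\delta)\ell}+\nu\big).$$
With (3.5), this proves (a).

For (b), let $\ell\le\min\{2w(t),W\}$. By (3.1), phase $\ell_1$ is complete. Also by (3.1), statement (b) applied during that phase to the entries due at $\ell_1$ and to those due at $\ell_2$.

Label the nodes so that $\{u,z\}$ is the edge of $\ell_1$. In each of its rotations, $a_{xx}-a_{x'x'}$ differs from $u-z$ by $\lesssim\eta$. Hence $|\sin\theta_s|\ge p_s/10$. Moreover, all terms of $Y$ have the same sign, namely the product of $\operatorname{sgn}(u-z)$ and the signs belonging to $\ell_1$ and $\ell_2$. There is at least one term, so
$$|Y|\ge\tfrac1{20}Q^2\eta^{(1+\delta)\ell}\ge2Q\eta^{(1+\delta)\ell}.$$
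As $\ell\le W$, the error in (3.5) is at most $\eta^{(1+\delta)\ell}$. This proves (b). ∎

**Lemma 3.5.** *The bound (3.3) holds for every $1\le k\le K$.*

*Proof.* For $k=1$ the entries in question vanish. Assume (3.3) for some $k<K$. The level $W$ belongs to $\{0,\infty\}$. So by Lemma 3.4, each entry $a_{xy}$ in $I\times D_0$ is annihilated at some time $s<t_{k+1}$ with $S_s\lesssim\omega^k\eta^{(1-\delta)W}$.

All rotations in $[s,t_{k+1})$ have type at most $k$, so their angles sum to $\lesssim\eta^{(1-\delta)W}$. Therefore
$$|a_{xy}(t_{k+1})|\lesssim\omega^k\eta^{2(1-\delta)W}=\omega^{k+1}\eta^{(1/2-2\delta)W}\le\omega^{k+1}\eta^4,$$
where we used $W>8.4$. This gives (3.3) for $k+1$. ∎

It remains to count the rotations.

*Proof of Theorem 1.2.* Each stage contains the phases $R,R^2,\dots,R^G$ of the edge $\{0,\infty\}$. By Lemmas 3.4 and 3.5, every admissible run thus contains at least $KGn^2/12$ rotations with $p_t>\omega^{K+1}$.

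Since $\|A\|_F\le n^2\le\eta^{-1}$, we have $\omega^{K+1}/\|A\|_F\ge\eta^{4KW}$. So all these rotations take place while $S_t>\epsilon\|A\|_F$, provided that
$$K3^G\le Z:=\frac{L}{4C_*\log n}.$$
Take $C_0\ge36C_*$, so that $Z\ge9$, and choose
$$K=\min\{\lfloor n/12\rfloor,\lfloor Z/9\rfloor\},\qquad G=\lfloor\log_3(Z/K)\rfloor\ge2.$$
If $K=\lfloor Z/9\rfloor$, then $KG\ge Z/9$. Otherwise $K\ge n/24$ and $G\ge c\log(1+Z/n)$. In both cases $KG\ge cn\log(1+Z/n)$. By concavity,
$$\log\Big(1+\frac Zn\Big)\ge\frac1{4C_*}\log\Big(1+\frac L{n\log n}\Big),$$
and the theorem follows. ∎

*Completion of the proof of Theorem 1.1.* Only the lower bound in (1.3) is left. For $\epsilon\le n^{-C_0}$ it follows from Theorem 1.2, because $S_0\le\|A\|_F$. For larger $\epsilon$ it follows from (1.4), because
$$n^3\log\Big(1+\frac L{n\log n}\Big)\le\frac{n^2L}{\log n}\le C_0n^2.\qquad∎$$

## Appendix A. The schedule of levels

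*Proof of Lemma 3.1.* The function $(x^3-1)(x^4-1)-x$ is negative at $1.24$ and positive at $1.241$, so $\rho$ exists. These bounds give $0.906<\tau<0.912$ and $2.9<R<2.95$. The levels are ordered as
$$\cdots<\rho^{j-1}<\tau^2\rho^j<\tau\rho^j<\rho^j<\cdots,$$
and the consecutive ratios $\tau^2\rho$ and $1/\tau$ both exceed $1.01$.

The assignment is unchanged if we multiply all levels by $\rho$ and add 1 to each node of $\mathbb Z_5$. It therefore suffices to treat $w=\ell/R\in\{1,\tau,\tau^2\}$. The table lists $\ell_1/w+\ell_2/w$, with the two terms in that order.

| Edge | $w$ | $z=1$ | $z=2$ | $z=3$ | $z=4$ |
|---|---|---|---|---|---|
| $\{0,\infty\}$ | $1$ | $\rho+\tau^2\rho^5$ | $\tau\rho^2+\rho^2$ | $\rho^3+\tau\rho^5$ | $\tau^2\rho^4+\rho^4$ |
| $\{3,0\}$ | $\tau$ | $\rho^3+\tau\rho^5$ | $\tau\rho^2+\rho^2$ | – | $\tau\rho^3+\tau\rho^4$ |
| $\{0,1\}$ | $\tau^2$ | – | $\rho+\rho^2/\tau$ | $1/\tau+\rho^3/\tau$ | $\rho/\tau+\rho^4$ |

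The entries for $z=2$ equal $\rho^5$, because $1+\tau=\rho^3$ and $\rho/\tau=\rho^4-1$. Every other entry exceeds 3, the smallest being $(2+\tau)/\tau>3.19$. In the first row, the level $\ell_1=\tau\rho^2$ for $z=2$ belongs to the edge $\{0,2\}$, which does not contain $\infty$. In the other two rows no edge contains $\infty$. ∎
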